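# Weak-coupling limit of anomalous diffusion in disordered multi-channel systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a particle that hops along $K$ parallel channels with independent quenched random rates and changes lanes at rate $v$. Its mean displacement grows as $t^{\min(\mu_K(v),1)}$. For any $K$, any connected arrangement of the lanes and any bounded, biased disorder that produces traps, we prove that
$$\mu_K(v)=K\mu_1+\frac{B_*+o(1)}{\ln^2 v},\qquad v\to0 .$$
Here $\mu_1$ is the exponent of one channel, and the amplitude $B_*>0$ is given by the lowest Dirichlet eigenvalue of a polytope. The exponent thus increases at weak coupling, which disproves the monotonic decrease with $v$ inferred from earlier numerical work. For two lanes with symmetric randomness the optimal rates are intermediate, and the motion can be ballistic there although it is sublinear at both small and large $v$. For asymmetric randomness we prove that varying $v$ can reverse the current.

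## 1. Introduction

In low dimensions, transport through a disordered medium is controlled by rare regions where the local force opposes the mean bias [1]. The basic example is the random walk on a chain with independent random rates $p$ and $q$ for forward and backward jumps. Without a mean bias it spreads only logarithmically [2]. With a forward bias it covers a distance of order $t^{\mu_1}$, where $\mu_1>0$ solves
$$[(q/p)^{\mu_1}]_{\rm av}=1, \tag{1}$$
provided that $\mu_1<1$. For $\mu_1>1$ it is ballistic [3,4]. We write $[\cdots]_{\rm av}$ for the disorder average and $\langle\cdots\rangle$ for the average over trajectories.

Much of this picture has been extended to strips. There is a recurrence criterion [5], Sinai scaling holds at the recurrent point [6,7], and laws of large numbers and central limit theorems are available [8,9]. The most complete results in the transient phase are the limit theorems of Dolgopyat and Goldsheid [10]. They characterize the exponent through a moment Lyapunov exponent of recursively defined random matrices, introduced in [8]. This characterization is implicit and does not show how the exponent depends on the width or on the transverse rates.

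That question was raised by Juhász and Iglói [11] for $K$ channels coupled by a uniform lane change rate $v$. For $v\to\infty$ they reduced the system to a single chain and found $\mu_2=2\mu_1$ for symmetric randomness. Their numerical results at finite $v$ indicated that $\mu_2(v)$ decreases monotonically. An analogy with resonant activation [12] led them to conclude that the exponent is largest as $v\to0$, but the value of this singular limit was not determined. They also noted that a picture of point-like traps would give $K\mu_1$ for all $v$, and explained why that picture is inadequate.

Here we solve the weak-coupling problem. Our main result is
$$\boxed{\;\mu_K(v)=K\mu_1+\frac{\sigma^2\Lambda}{2m}\,\frac{1+o(1)}{\ln^2 v},\qquad v\to0.\;} \tag{2}$$
The constants $m,\sigma^2>0$ belong to a single channel, while $\Lambda>0$ depends only on how the lanes are connected. They are defined in Sec. 2. To our knowledge, neither term of (2) had been established before. Since the correction is positive, $\mu_K(v)$ is not a decreasing function for any disorder in the class considered.

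Logarithmic singularities are known for products of nearly diagonal random matrices. They occur in the balanced case of the Derrida–Hilhorst problem [13,14] and in weakly coupled chaotic systems [15], where a walk reflected in an interval produces an inverse first power of the logarithm. We use a multidimensional version of that reflected walk, in the zero-temperature form that appears in [16]. We also borrow the truncated upward variation [17], a relative of the barrier decimation of [18], and the standard block method for small deviations [19]. The main new step is a bound on all traps of the irreversible multi-channel system that is sharp to order $1/\ln^2v$.

Sec. 2 fixes the model. In Sec. 3 we express the exponent through an effective potential, and in Sec. 4 we use this to justify the strong-coupling reduction. Eq. (2) is proved in Sec. 5. Its consequences are derived in Sec. 6 and discussed in Sec. 7.

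## 2. Model

### 2.1. $1d$ systems

In a single channel the particle jumps from $l\in\mathbb Z$ to $l+1$ at rate $p_l$ and to $l-1$ at rate $q_l$. The pairs $(p_l,q_l)$ are independent and identically distributed, and all rates lie in $[\kappa,1/\kappa]$ for some $\kappa>0$. With $\xi=\ln(q/p)$, we assume
$$[\xi]_{\rm av}<0,\qquad {\rm Prob}(\xi>0)>0 .$$
Then $\psi(\theta)=\ln[e^{\theta\xi}]_{\rm av}$ has a unique positive zero $\mu_1$. We set
$$m=\psi'(\mu_1)=[\xi e^{\mu_1\xi}]_{\rm av},\qquad \sigma^2=\psi''(\mu_1)=[\xi^2e^{\mu_1\xi}]_{\rm av}-m^2. \tag{3}$$
Both are positive, by strict convexity of $\psi$.

### 2.2. Multi-channel systems

Take $K\ge2$ independent copies of the channel, with rates $p^{(i)}_l,q^{(i)}_l$, and place them on the vertices of a connected graph $G$. For adjacent lanes, written $i\sim j$, the particle jumps from $(l,i)$ to $(l,j)$ at rate $v$. In [11] the graph is a ring.

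The $K$ sites with coordinate $l$ form layer $l$, and $\tau_l$ is the hitting time of this layer. The horizontal position is $x(t)$, with $x(0)=0$. The lane potentials and their mean are
$$V_i(l)=\sum_{k=1}^{l}\xi^{(i)}_k,\qquad \bar V(l)=\frac1K\sum_iV_i(l).$$

The graph enters (2) through the bounded, $(K-1)$-dimensional polytope
$$\mathcal P=\Big\{y\in\mathbb R^K:\ \sum_iy_i=0,\ \ |y_i-y_j|<1\ \text{ for all } i\sim j\Big\}. \tag{4}$$
The constant $\Lambda$ is the lowest Dirichlet eigenvalue of $-\Delta$ on $\mathcal P$, with the Euclidean metric inherited from $\mathbb R^K$. For $K=2$ the polytope is a segment of length $\sqrt2$, so that $\Lambda=\pi^2/2$.

## 3. Effective potential and scaling

### 3.1. Definition of the exponent

The coupled system does not obey detailed balance, but transmission probabilities provide a substitute for the potential. Let $P_z$ be the law of the walk started at $z$ in a fixed environment. For integers $a<b$, put
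$$T_i^+=P_{(a+1,i)}(\tau_{b+1}<\tau_a),\qquad T_i^-=P_{(b,i)}(\tau_a<\tau_{b+1}),\qquad T^\pm=\sum_iT_i^\pm ,$$
$$\Phi(a,b)=\ln (T^-/T^+),\qquad \Phi(a,a)=0 .$$
The variable $\Phi(a,b)$ depends only on the layers in $(a,b]$. For one channel it equals $V(b)-V(a)$.

Restrict the walk to a finite box containing the layers $a,\dots,b+1$ by suppressing the jumps that leave the box. Let $\pi(l,i)$ be its stationary distribution, and let $\pi(l)=\sum_i\pi(l,i)$. The total current vanishes:
$$\sum_i\pi(l,i)\,p_l^{(i)}=\sum_i\pi(l+1,i)\,q_{l+1}^{(i)}. \tag{5}$$
Hence $\kappa^2\le\pi(l+1)/\pi(l)\le\kappa^{-2}$. Stationarity at $(l,j)$ gives $v\,\pi(l,i)\le(2/\kappa+Kv)\,\pi(l,j)$ for $i\sim j$. Since $G$ is connected,
$$\pi(l,i)\ge\chi\,\pi(l),\qquad \chi=K^{-1}\big(K+2/(\kappa v)\big)^{1-K}.$$

Crossings of $(a,b]$ in the two directions alternate, so their stationary frequencies agree:
$$\sum_i\pi(a,i)\,p_a^{(i)}T_i^+=\sum_i\pi(b+1,i)\,q^{(i)}_{b+1}T_i^- .$$
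It follows that
$$\Big|\Phi(a,b)-\ln\frac{\pi(a)}{\pi(b)}\Big|\le D,\qquad D=-\ln(\kappa^4\chi). \tag{6}$$
The constant $D$ is $O(|\ln v|)$ for small $v$ and is bounded for large $v$. Eq. (6) implies $|\Phi(0,n)|\le 2n|\ln\kappa|+D$ and
$$|\Phi(a,b')-\Phi(a,b)-\Phi(b,b')|\le3D,\qquad a\le b\le b' . \tag{7}$$

Disjoint sets of layers are independent. For $s\ge0$, the sequence $\ln[e^{s\Phi(0,n)}]_{\rm av}$ is therefore additive in $n$ up to an error $3sD$. By Fekete's lemma it has a growth rate $\varphi(s)$, and
$$\Big|\varphi(s)-\frac1n\ln[e^{s\Phi(0,n)}]_{\rm av}\Big|\le\frac{3sD}{n}\qquad\text{for every } n\ge1. \tag{8}$$
The function $\varphi$ is convex, and $\varphi(0)=0$.

Choose $\delta>0$ with ${\rm Prob}(\xi\ge\delta)>0$. If $\xi\ge\delta$ at every site of $(0,n]$, then by (5) the sum $\sum_i\pi(l,i)q_l^{(i)}$ falls by at least a factor $e^{\delta}$ per layer. Together with (6) this gives
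$$\varphi(s)\ge\delta s+K\ln{\rm Prob}(\xi\ge\delta). \tag{9}$$

We call the system *forward biased* if $\varphi(s)<0$ for some $s>0$. In that case $\varphi$ has a unique positive zero, which we denote by $\mu_K(v)$. Like $\mu_1$, it may exceed one.

### 3.2. Growth of the displacement

We now show that a forward biased system satisfies
$$\lim_{t\to\infty}\frac{\ln[\langle x(t)\rangle]_{\rm av}}{\ln t}=\min(\mu_K,1), \tag{10}$$
and that $[\langle x(t)\rangle]_{\rm av}$ is of order $t$ if $\mu_K>1$. This is the counterpart, for the mean displacement, of results in [8,10]. We give the short proof because it needs no non-arithmeticity condition and so covers bimodal disorder. In this subsection, constants $C$ may depend on $v$ and $s$.

Let $M(t)$ be the maximum of $x$ up to time $t$. It is dominated by a Poisson variable of mean $t/\kappa$, so the growth is at most linear.

*Lower bound.* Take a box whose last layer is $k+1$, and decompose the stationary process into excursions from that layer. For $l\le k$ this gives
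$$\pi(l)=\sum_i\pi(k+1,i)\,q_{k+1}^{(i)}\,t_i(l),$$
where $t_i(l)$ is the mean time spent in layer $l$ before $\tau_{k+1}$, starting from $(k,i)$. By (6),
$$t_i(l)\le Ce^{\Phi(l,k)}. \tag{11}$$
Sending the left wall to $-\infty$ shows that (11) also holds on the infinite strip.

Choose $s\le1$ with $\varphi(s)<0$. Jensen's inequality, subadditivity of $u\mapsto u^s$ and (8) give
$$[\langle\tau_n^s\rangle]_{\rm av}\le C\sum_{k=0}^{n-1}\sum_{l\le k}[e^{s\Phi(l,k)}]_{\rm av}\le Cn .$$
By Markov's inequality, $[\langle M(t)\rangle]_{\rm av}\ge t^s/C$ for large $t$.

The mean duration of a visit to a layer is bounded below. By (11), the probability of visiting layer $k-j$ after $\tau_k$ is therefore at most $\min\{1,C\sum_{k'\ge k}e^{\Phi(k-j,k')}\}$. Since $\min(1,u)\le u^s$, its disorder average is at most $Ce^{-j/C}$. Sum this over $0\le k\le3t/\kappa+j$ and use the Poisson tail of $M(t)$. The averaged probability that $M(t)-x(t)\ge j$ is then at most $C(t+j)e^{-j/C}$. Thus $[\langle M(t)-x(t)\rangle]_{\rm av}=O(\ln t)$, and the lower bound follows.

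*Upper bound.* Fix $s>\mu_K$ and set $Z_j=\Phi(jn_0,jn_0+n_0)-3D$. These variables are bounded, independent and identically distributed. By (7), a sum of consecutive $Z_j$ is a lower bound for $\Phi$ over the union of their blocks.

For large $n_0$, (8) gives $[e^{sZ}]_{\rm av}>1$, whereas $[e^{uZ}]_{\rm av}<1$ for $0<u<\mu_K$. Hence $[e^{s'Z}]_{\rm av}=1$ for some $s'\in(0,s)$, and $Z$ has positive mean under the law tilted by $e^{s'Z}$. Changing measure up to the first passage above a large level $H$, we see that the partial sums reach $H$ within $CH$ steps with probability at least $e^{-s'H}/C$.

Take $H=\ln(2Kt/\kappa)$ and divide the positive axis into intervals of length $L=\lceil t^s\rceil$. For large $t$, each interval contains in its interior a stretch with $\Phi\ge H$, independently and with probability at least $1/2$. Such a stretch has $T^+\le Ke^{-H}$ and is entered from the left at rate at most $1/\kappa$. It is therefore crossed within time $t$ with probability at most $1/2$.

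By the strong Markov property, the averaged probability that $M(t)\ge jL$ is at most $(3/4)^j$. So $[\langle x(t)\rangle]_{\rm av}\le Ct^s$, which completes the proof of (10).

## 4. Strong-coupling limit

Stationarity and (5) give $v\sum_{j\sim i}\big(\pi(l,i)-\pi(l,j)\big)=O(\pi(l))$. The Laplacian of $G$ is invertible on vectors of zero sum. For large $v$ we thus have $\pi(l,i)/\pi(l)=1/K+O(1/v)$, uniformly in the environment.

Let $\bar p_l,\bar q_l$ be the averages of the rates over layer $l$. Eq. (5) becomes
$$\frac{\pi(l-1)}{\pi(l)}=\frac{\bar q_l}{\bar p_{l-1}}\,\big(1+O(1/v)\big),$$
and (6) yields
$$\varphi(s)=\ln[(\bar q/\bar p)^s]_{\rm av}+O(s/v). \tag{12}$$
If $[\ln(\bar q/\bar p)]_{\rm av}<0$, the system is therefore forward biased for large $v$. Moreover, $\mu_K(v)$ converges to the positive zero $\mu_K(\infty)$ of the first term of (12). This confirms the reduction to an averaged chain made in [11].

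## 5. Weak-coupling limit

We prove that the system is forward biased for all small $v$ and that (2) holds. Put
$$h=\ln(1/v),\qquad g=\lfloor\sqrt h\rfloor,\qquad B_*=\frac{\sigma^2\Lambda}{2m}.$$
Throughout this section $h$ is large. Constants $C$ may change from line to line, but they do not depend on $v$, on the length $n$, or on the realization of the disorder.

### 5.1. Tilted environment

For fixed $B>0$ and $S\ge1$, define
$$\theta=\mu_1+\frac{B}{Kh^2},\qquad N=g\Big\lfloor\frac{Sh^2}{\sigma^2g}\Big\rfloor .$$
By (3),
$$KN\psi(\theta)\to mBS/\sigma^2\qquad(h\to\infty). \tag{13}$$
We say that a site is *tilted* if the law of its rates is multiplied by $e^{\theta\xi-\psi(\theta)}$. At a tilted site, $\xi$ has mean $\psi'(\theta)\ge m$ and variance $\psi''(\theta)\to\sigma^2$.

When all sites are tilted, the vector $Y(l)=(V_i(l)-\bar V(l))_{i}$ is a centred random walk in the hyperplane $\sum_iy_i=0$. Its steps are bounded, and their covariance on this hyperplane is $\psi''(\theta)$ times the identity. By Donsker's theorem for triangular arrays, the path $Y(l)/h$, $0\le l\le N$, converges to a standard Brownian motion $W$ on $[0,S]$.

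We use two standard consequences of the eigenfunction expansion of the Dirichlet heat kernel. Let $\rho>0$, and let $\mathcal B$ be an open ball about the origin whose closure lies in $\rho\mathcal P$. There is a constant $C_0$, independent of $S\ge1$, such that
$$\inf_{y\in\bar{\mathcal B}}{\rm Prob}_y\big(W[0,S]\subset\rho\mathcal P,\ W(S)\in\mathcal B\big)\ge C_0^{-1}e^{-\Lambda S/(2\rho^2)}, \tag{14}$$
$$\sup_y{\rm Prob}_y\big(W[0,S]\subset\rho\mathcal P\big)\le C_0\,e^{-\Lambda S/(2\rho^2)}. \tag{15}$$
The convergence to $W$ holds along every convergent sequence of starting points. Lower bounds for open events and upper bounds for closed events therefore pass to the walk up to $o(1)$, uniformly over compact sets of starting points.

### 5.2. Aligned barriers

We first show that the system feels the mean potential when all lane potentials rise together. Fix $\gamma>0$ and $\eta\in(0,1)$, and let $n$ be any multiple of $g$. Suppose that

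* **(a)** $V_i(kg)-V_i(kg-g)\ge\gamma g$ for all $i$ and $1\le k\le n/g$;
* **(b)** $|V_i(l)-V_j(l)|\le(1-\eta)h$ for all $i\sim j$ and $0\le l\le n$.

We claim that then
$$\Phi(0,n)\ge\bar V(n)-C(h+nh^{-3}). \tag{16}$$

Let $u_i(l)=\sum_{k=0}^{l-1}e^{V_i(k)}$ for $0\le l\le n+1$. This function is harmonic for the isolated lane $i$. Condition (a) implies $V_i(l')-V_i(l)\ge\gamma(l'-l)-Cg$ for $0\le l\le l'\le n$. Hence
$$w:=e^{V_i(l-1)}/u_i(l)\in[e^{-Cg},1],\qquad 1\le l\le n+1 .$$

Set $f(l,i)=u_i(l)^\alpha$ with $\alpha=1-h^{-3}$, and let $\mathcal L$ be the generator of the coupled walk. At a site with $1\le l\le n$ and rates $p,q$, condition (b) gives
$$\frac{\mathcal Lf}{f}\le p\big((1+wq/p)^\alpha-1\big)+q\big((1-w)^\alpha-1\big)+Kv\,e^{(1-\eta)h}.$$
We use $(1+z)^\alpha\le1+\alpha z$ and $(1-w)^\alpha\le1-\alpha w-\alpha(1-\alpha)w^2/2$. The linear terms cancel, leaving
$$\frac{\mathcal Lf}{f}\le-h^{-3}e^{-Cg}+Ke^{-\eta h}<0 .$$
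So $f$ is nonnegative and superharmonic. By (b), any two lane potentials differ by at most $Kh$, and optional stopping yields
$$P_{(l,i)}(\tau_{n+1}<\tau_0)\le\frac{f(l,i)}{\min_jf(n+1,j)}\le e^{-\alpha(V_i(n)-V_i(l-1))+Ch}. \tag{17}$$

For $l=1$ this gives $T^+\le\exp\big(-\bar V(n)+Ch+Cnh^{-3}\big)$. The right side of (17) is at most $1/2$ when $l\le n-C_1h$, for a suitable constant $C_1$. A particle started in layer $n$ makes its first $\min(n,\lceil C_1h\rceil)$ jumps to the left with probability at least $e^{-Ch}$. Therefore $T^-\ge e^{-Ch}/2$, which proves (16).

### 5.3. Direction of the bias

The reflection $l\mapsto n+1-l$, combined with the exchange of $p$ and $q$, reverses the signs of $\xi$ and of $\Phi(0,n)$. We apply (16) to the reflected, untilted environment, with
$$n=n_1=g^3,\qquad \gamma=-[\xi]_{\rm av}/2,\qquad \eta=1/2 .$$
By Hoeffding's inequality, (a) or (b) fails with probability at most $Cn_1\big(e^{-g/C}+e^{-h^2/(Cn_1)}\big)$, which tends to zero.

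Thus $\Phi(0,n_1)\le-\gamma n_1+Ch$ with probability tending to one, while $|\Phi(0,n_1)|\le Cn_1$ always. Since $D=O(h)=o(n_1)$, we obtain $[\Phi(0,n_1)]_{\rm av}+3D\le-\gamma n_1/2$. Hoeffding's lemma and (8) now give
$$\varphi(s)\le-\gamma s/2+Cn_1s^2 .$$
Minimizing the right side, we find $s_1>0$ with
$$\varphi(s_1)\le-h^{-3/2}/C. \tag{18}$$
In particular, the system is forward biased for all small $v$.

### 5.4. Upper bound on the exponent

Let $B>B_*$. For $n$ a multiple of $N$, let $\mathcal E_n$ be the event that (a) and (b) hold with $\gamma=m/2$. Tilt all sites and consider successive segments of $N$ layers.

Within one segment, (a) fails with probability at most $KNe^{-g/C}\to0$. We also require that $Y/h$ stay in $(1-\eta)\mathcal P$ and end each segment in $\mathcal B$. By (14) and the Markov property of $Y$,
$${\rm Prob}_{\rm tilt}(\mathcal E_n)\ge\Big(\frac1{2C_0}\,e^{-\Lambda S/(2(1-\eta)^2)}\Big)^{n/N}.$$
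Since $K\theta\bar V=\theta\sum_iV_i$, Eq. (16) gives
$$[e^{K\theta\Phi(0,n)}]_{\rm av}\ge e^{-C(h+nh^{-3})}\,e^{nK\psi(\theta)}\,{\rm Prob}_{\rm tilt}(\mathcal E_n).$$
Letting first $n\to\infty$ and then $h\to\infty$, we find
$$\liminf_{h\to\infty}h^2\varphi(K\theta)\ge mB-\frac{\sigma^2\Lambda}{2(1-\eta)^2}-\frac{\sigma^2\ln(2C_0)}{S}.$$
The right side is positive if we choose $\eta$ small and then $S$ large. For every $B>B_*$ and all sufficiently small $v$, it follows that
$$\mu_K(v)<K\theta=K\mu_1+B/h^2. \tag{19}$$

### 5.5. Escape from arbitrary traps

For the opposite inequality we must exclude cheaper traps of any shape. These include ratchet-like regions in which lane changes carry the particle backwards. We do so through a lower bound on $T^+$ that holds in every environment. From now on, $n=N\lfloor h^5/N\rfloor$.

Given sets $A_1,\dots,A_K\subset\{1,\dots,n\}$, define
$$U_i(l)=\sum_{k\in A_i,\ k\le l}\xi_k^{(i)}-g\,\#\{k\le l:\ k\in A_i,\ k-1\notin A_i\}. \tag{20}$$
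Thus $U_i$ follows the potential on $A_i$, is constant elsewhere, and pays a penalty $g$ at the start of each run of $A_i$. We call $A_i$ *optimal* if it maximizes $U_i(n)$. The maximum is the truncated upward variation of $V_i$ [17].

Suppose that $A_i$ is optimal and $0\le a<b\le n$. Then any $k+1$ disjoint, possibly empty intervals $(a_j,b_j]\subset(a,b]$ satisfy
$$\sum_{j=0}^k\big(V_i(b_j)-V_i(a_j)\big)\le U_i(b)-U_i(a)+(k+2)g. \tag{21}$$
To see this, replace $A_i\cap(a,b]$ by the union of the intervals. The new set has at most $k+1$ runs starting in $(a,b]$, and at most one additional run starting at $b+1$. The replacement cannot increase $U_i(n)$, which gives (21).

*Motion within one lane.* Regard a lane change as killing, at rate $r=v\deg(i)\le Kv$. The probability of going from $(a+1,i)$ to $(b+1,i)$ without a lane change and without visiting layer $a$ is $1/z(b+1)$. Here $z(a)=0$, $z(a+1)=1$ and
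$$z(l+1)-z(l)=e^{\xi_l^{(i)}}\big(z(l)-z(l-1)\big)+\frac{r}{p_l^{(i)}}\,z(l),\qquad a<l\le b .$$
Iterating this recursion gives
$$z(b+1)=\sum_{k\ge0}\ \sum_{a=a_0\le b_0<a_1\le b_1<\dots<a_k\le b_k\le b}\ \prod_{j=1}^k\frac{r}{p^{(i)}_{a_j}}\ \prod_{j=0}^ke^{V_i(b_j)-V_i(a_j)} .$$
The inner sum has at most $(n+1)^{2k+1}$ terms. Using (21) and $\ln n\ll g\ll h$, we obtain
$$z(b+1)\le e^{U_i(b)-U_i(a)+2g}\,(n+1)\sum_{k\ge0}\Big(\frac{Kv\,e^{g}(n+1)^2}{\kappa}\Big)^k\le e^{U_i(b)-U_i(a)+3g}. \tag{22}$$

*Changing lanes.* Prescribe a lane $i_l$ for each layer $l\in(0,n]$. Let the particle start at $(1,i_1)$ and cross each stretch of constant $i_l$ in the way just described. On arriving at the next stretch, let it move at once to the new lane along a shortest path in $G$. Each of these lane changes has probability at least $v/C$.

Let $d$ be the graph distance in $G$. For fixed $\eta>0$ we have $h+\ln C+3g\le(1+\eta)h$. For optimal sets, (22) and the strong Markov property therefore give
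$$-\ln T^+\le3g+\sum_{l=1}^n\big(U_{i_l}(l)-U_{i_l}(l-1)\big)+(1+\eta)h\sum_{l=1}^{n-1}d(i_l,i_{l+1}). \tag{23}$$

We minimize over the prescribed lanes by the recursion
$$F_i(0)=0,\qquad F_i(l)=\min_j\big\{F_j(l-1)+U_j(l)-U_j(l-1)+(1+\eta)h\,d(j,i)\big\}.$$
This recursion makes sense for arbitrary sets $A_i$, and it always has two properties. First, the triangle inequality gives
$$|F_i(l)-F_j(l)|\le(1+\eta)h\qquad\text{for } i\sim j. \tag{24}$$
Second, the choice $j=i$ shows that $\Gamma_i=U_i-F_i$ is nondecreasing in $l$, with $\Gamma_i(0)=0$. The sum $\Gamma=\sum_i\Gamma_i$ measures how much is gained by changing lanes.

For optimal sets, (23) gives $-\ln T^+\le3g+F_i(n)$ for every $i$. Adding these $K$ inequalities and using $T^-\le K$, we arrive at
$$K\,\Phi(0,n)\le Cg+\sum_iU_i(n)-\Gamma(n). \tag{25}$$

### 5.6. Lower bound on the exponent

Let $0<B<B_*$. The optimal sets depend on the environment, so we bound the exponential of (25) by a sum over all deterministic choices $A=(A_1,\dots,A_K)$. Let $\nu(A)$ be the total number of runs and $|A|=\sum_i|A_i|$. Let $[\cdots]_A$ be the average in which exactly the sites $(l,i)$ with $l\in A_i$ are tilted. Then
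$$[e^{K\theta\Phi(0,n)}]_{\rm av}\le e^{Cg}\sum_Ae^{-\theta g\nu(A)}\Big[e^{\psi(\theta)|A|-\theta\Gamma(n)}\Big]_A . \tag{26}$$

For fixed $A$, the variables $F_i(l)$ and $\Gamma(l)$ depend only on the layers up to $l$. Divide $(0,n]$ into segments $I=(a,a+N]$. The random variable on the right side of (26) is the product of the weights
$$X_I=\exp\Big(\psi(\theta)\sum_i|A_i\cap I|-\theta\big(\Gamma(a+N)-\Gamma(a)\big)\Big).$$
By (13), each weight satisfies $X_I\le e^{KN\psi(\theta)}\le C_2$, where $C_2\ge1$ depends on $S$ but not on $h$.

Call $I$ *regular* if the indicator of every $A_i$ is constant on $\{a,\dots,a+N\}$. At most $2\nu(A)$ segments are not regular. We claim that, for suitable $\eta$ and $S$ and all large $h$, every regular segment satisfies
$$\big[X_I\ \big|\ \text{layers up to } a\big]_A\le1. \tag{27}$$

On a regular segment, $U_i$ has the same increments as $V_i$ in the tilted lanes and is constant in the other lanes. Let $\mathcal C$ be the event $\Gamma(a+N)-\Gamma(a)\le\eta h$. The left side of (27) is at most
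$$e^{KN\psi(\theta)}\Big(e^{-\theta\eta h}+{\rm Prob}_A(\mathcal C\mid\text{layers up to } a)\Big). \tag{28}$$
On $\mathcal C$ we have $0\le\Gamma_i(l)-\Gamma_i(a)\le\eta h$ for all $i$ and all $l\in I$. By (24), the numbers
$$F_i(a)+U_i(l)-U_i(a)=F_i(l)+\Gamma_i(l)-\Gamma_i(a) \tag{29}$$
then differ by at most $(1+2\eta)h$ between adjacent lanes, throughout the segment. There are three cases.

1. *No lane is tilted.* Then $X_I\le1$, and (27) is immediate.

2. *Some lanes are tilted and some are not.* Since $G$ is connected, some tilted lane $i$ has an untilted neighbour. On $\mathcal C$, (24) and (29) force $V_i(a+N)-V_i(a)\le(2+3\eta)h$. This increment has mean at least $mN\gg h$ and variance $O(N)$. By Chebyshev's inequality, (28) tends to zero uniformly.

3. *All lanes are tilted.* Project (29) onto the hyperplane $\sum_iy_i=0$ and divide by $h$. The result is a copy of the walk $Y/h$, started from a point of $(1+\eta)\bar{\mathcal P}$ that is fixed by the earlier layers. On $\mathcal C$ it remains in the closed set $(1+2\eta)\bar{\mathcal P}\subset(1+3\eta)\mathcal P$. By (13) and (15), the upper limit of (28) is at most
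$$C_0\exp\Big(S\Big(\frac{mB}{\sigma^2}-\frac{\Lambda}{2(1+3\eta)^2}\Big)\Big),$$
uniformly in the starting point. Since $B<B_*$, this is less than one if we choose $\eta$ small and then $S$ large.

This proves (27). Conditioning on the segments one after another, we find that the average on the right side of (26) is at most $C_2^{2\nu(A)}$. At most $n^{2k}$ subsets of $\{1,\dots,n\}$ have $k$ runs. Hence
$$[e^{K\theta\Phi(0,n)}]_{\rm av}\le e^{Cg}\Big(\sum_{k\ge0}\big(n^2C_2^2e^{-\theta g}\big)^k\Big)^K\le2^Ke^{Cg}.$$
Since $D=O(h)$ and $n\sim h^5$, Eq. (8) gives
$$\varphi(K\theta)\le Ch^{-4}. \tag{30}$$

Suppose that $\mu_K<K\theta$. We have $s_1<\mu_K$ and $\varphi(\mu_K)=0$, so convexity and (18) imply
$$\varphi(K\theta)\ge(K\theta-\mu_K)\,\frac{-\varphi(s_1)}{\mu_K-s_1}\ge(K\theta-\mu_K)\,\frac{h^{-3/2}}{C}.$$
Comparing with (30), we conclude that, whether or not $\mu_K<K\theta$,
$$\mu_K(v)\ge K\mu_1+B/h^2-Ch^{-5/2}. \tag{31}$$
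Eq. (31) holds for every $B\in(0,B_*)$ and (19) for every $B>B_*$. Together they prove (2). ∎

## 6. Dependence on the lane change rate

For any fixed $K$ and sufficiently small $v$, Eq. (2) gives $\mu_1<\mu_2(v)<\dots<\mu_K(v)$. At weak coupling, the growth with the number of lanes reported in [11] thus holds without any symmetry assumption. Further consequences follow by comparing (2) with the strong-coupling limit.

### 6.1. Symmetric randomness

Let $pq=1$, as for the type A randomness of [11]. For two lanes,
$$\bar q/\bar p=1/(p^{(1)}p^{(2)})=e^{(\xi^{(1)}+\xi^{(2)})/2},$$
so (12) reproduces the value $\mu_2(\infty)=2\mu_1$ found there. Combined with (2), this gives
$$\lim_{v\to0}\mu_2(v)=\lim_{v\to\infty}\mu_2(v)=2\mu_1<\sup_v\mu_2(v). \tag{32}$$
The supremum, taken over the forward biased values of $v$, is finite by (9). It can be approached only within a compact range of positive rates.

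Now take the bimodal law with $\xi=\beta>0$ with probability $c<1/2$, and $\xi=-\beta$ otherwise. In the notation of [11], $\beta=2|\ln\lambda|$. We have
$$\mu_1=\frac1\beta\ln\frac{1-c}{c},\qquad m=(1-2c)\beta,\qquad\sigma^2=4c(1-c)\beta^2,$$
and therefore
$$\mu_2(v)=2\mu_1+\frac{\pi^2\beta\,c(1-c)}{1-2c}\,\frac{1+o(1)}{\ln^2v}. \tag{33}$$

*Three or more lanes.* For this law and $K\ge3$, very fast lane changes give a strictly larger exponent than very slow ones:
$$\mu_K(\infty)>K\mu_1=\lim_{v\to0}\mu_K(v). \tag{34}$$
To prove this, let $\epsilon$ be the mean of the $K$ signs of $\xi$ in a layer. The probability of a sign configuration is proportional to $e^{-K\mu_1\beta\epsilon/2}$, and
$$\zeta:=\ln(\bar q/\bar p)=2\,{\rm artanh}\big(\epsilon\tanh(\beta/2)\big).$$
Pairing each configuration with its negative gives
$$[e^{K\mu_1\zeta}]_{\rm av}=\frac{\sum\cosh\big(K\mu_1(\zeta-\beta\epsilon/2)\big)}{\sum\cosh\big(K\mu_1\beta\epsilon/2\big)},$$
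where the sums run over all sign configurations. By strict convexity of artanh on $(0,1)$, the number $\zeta$ lies between $0$ and $\beta\epsilon$, strictly so when $0<|\epsilon|<1$. Such values of $\epsilon$ occur for $K\ge3$. The ratio is then less than one, which is (34).

*Re-entrant sublinear motion.* Let $K=2$, fix $\beta$, and let $c_0$ be the value of $c$ at which $\mu_1=1/2$. For example, $c_0=1/4$ when $\lambda^2=1/9$. At $c=c_0$, Eq. (33) provides a rate $v_*$ with $\mu_2(v_*)>1$, that is, with $\varphi(1)<0$.

By (8), $\varphi(1)$ is a uniform limit of continuous functions of $c$. It therefore remains negative for $c$ slightly above $c_0$, where $2\mu_1<1$. For these distributions the motion is ballistic at $v_*$, but sublinear for all sufficiently small and all sufficiently large $v$.

### 6.2. Asymmetric randomness

Suppose that
$$[\ln(q/p)]_{\rm av}<0<[\ln(\bar q/\bar p)]_{\rm av}. \tag{35}$$
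By Sec. 5.3 and (10), the mean displacement tends to $+\infty$ as a power of $t$ for all small $v$. For large $v$, Eq. (12) shows that the reflected system is forward biased. Secs. 3 and 4 do not use the sign of $[\xi]_{\rm av}$, so the mean displacement then tends to $-\infty$ as a power of $t$.

Condition (35) thus guarantees the reversal of the current that was observed in the simulations of [11]. As an example, take $K=2$ and $p=1$, with $q=10$ with probability $0.4$ and $q=0.1$ otherwise. The two averages in (35) are $-0.2\ln10<0$ and $0.48\ln5.05-0.2\ln10>0$.

## 7. Discussion

The proof explains both terms of (2). Whatever the value of $v>0$, the particle has time to sample every lane of a sufficiently deep trap. A trap of depth $H$ therefore requires a barrier in each lane, and each barrier has probability of order $e^{-\mu_1H}$. This gives $K\mu_1$.

The barriers extend over about $H/m$ layers, and their potentials fluctuate independently along this length. Once the potentials of adjacent lanes separate by more than $\ln(1/v)$, a lane change offers a shortcut. Keeping them inside the polytope costs a factor $\exp(-\sigma^2\Lambda/(2\ln^2v))$ per layer, which gives the correction. The finite extent of traps, emphasized in [11], thus enters at order $1/\ln^2v$.

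The same mechanism shows why the exponent is not maximal as $v\to0$. Slower lane changes make shortcuts more expensive, so that more environments act as deep traps. This regime sets in slowly. For the parameters $c=1/3$, $\lambda^2=0.1768$ used in [11], the amplitude in (33) is about $11.4$, and the leading correction drops below $0.1$ only for $v\lesssim2\times10^{-5}$. Our result is therefore compatible with a decrease of the exponent over a range of moderate rates.

We have kept $K$ and the disorder distribution fixed, and (2) is not claimed to hold uniformly for large $K$ or near the recurrent point. It also remains open whether $\mu_2(v)$ has a single maximum for symmetric randomness.
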